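# Where a Censored Sample Splits: a Converse to the Splitting Theorem, and Sharp Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maller, Resnick and Shemehsavar showed that, under independent censoring with continuous distributions, a sample falls conditionally into two independent iid subsamples at its largest uncensored observation. We remove the distributional assumptions and determine every data-dependent observation at which the same conclusion holds. Up to two explicit modifications, it is the first observation, counting from the top, that leaves a fixed set or falls below a monotone boundary. We also give a necessary and sufficient condition for the largest observation and the largest uncensored observation to be asymptotically independent. Under independent censoring the condition always holds when a cured proportion is present. For continuous observation times we find the exact order of the dependence in total variation, and all limit laws of the pair on the probability scale and of the number of censored observations between them.

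## 1. Introduction

A Kaplan–Meier curve computed from data with long-term survivors usually ends in a flat stretch. The stretch starts at the largest uncensored time $M_u(n)$, ends at the largest observed time $M(n)$, and contains a random number $N(n)$ of censored observations. These statistics are the basis of tests for sufficient follow-up; see Maller and Zhou [11].

Maller, Resnick and Shemehsavar [7, Theorem 2.1] found the structure behind their distributions. Given $M_u(n)=t$ and $N(n)$, the observations below and above $t$ form independent iid samples, and the lower one has the original law truncated at $t$. Their theorem assumes that lifetimes and censoring times are independent and continuously distributed. It was applied in [8] to the follow-up statistic $Q_n$.

The known limit theorems need more. Theorem 3.1 of [7] treats $(M_u(n),M(n))$ in three cases, under regular variation at finite endpoints. Maller and Resnick [6] treat von Mises distributions with a convergent hazard ratio, and obtain a geometric limit for $N(n)$.

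Our aim is to find the exact scope of these results. Theorem 2.1 gives the splitting property for an arbitrary law of the data, with dependent censoring, ties and covariates allowed. Our main result, Theorem 2.2, lists all the observations at which a sample of fixed size splits in this way. Theorem 2.3 solves a companion problem in which the rank of the observation is not conditioned on. Theorems 3.1 and 3.2 replace the tail assumptions of [6, 7] by necessary and sufficient conditions.

Theorem 2.1 is elementary. It is a fixed sample size relative of the Markov property of Poisson processes at stopping sets (Zuyev [14]; Last, Peccati and Yogeshwaran [5]). The converse question is modelled on Jacobsen and Pitman's description of the birth and death times of a Markov chain [3]. To our knowledge it has not been answered for iid samples. The closest result to Theorem 2.3 is due to Khezeli [4], who constructs an almost everywhere total order from a Poisson stopping set that reveals at most one point.

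The finite sample results are in Section 2 and the asymptotic ones in Section 3. Section 4 discusses their use and what remains open. The proofs are in Sections 5 and 6. For further background we refer to the survey [9], and for other approaches to sufficient follow-up to [13].

## 2. Splitting Points: Finite Sample Results

### 2.1 The model and notation

Let $X_i=(T_i,C_i,Z_i)$, $1\le i\le n$, be iid with an arbitrary law $\mu$ on a standard Borel space $E$. Here $T_i\in(0,\infty)$ is the observed time, $C_i$ is $1$ for an uncensored and $0$ for a censored observation, and $Z_i$ is any further mark. We also regard $T$ and $C$ as functions on $E$. Put
$$M(n)=\max_i T_i,\qquad M_u(n)=\max_i C_iT_i,\qquad M_c(n)=\max_i(1-C_i)T_i .$$
Let $H$, $J$ and $K$ be the cdfs of $T$, $CT$ and $(1-C)T$. Their tails satisfy $\overline H=\overline J+\overline K$ on $[0,\infty)$. We write $\tau_H$ for the right endpoint of $H$, and similarly for other cdfs.

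By the *independent model* we mean $T=T^*\wedge U$ and $C=\mathbf 1\{T^*\le U\}$ with $T^*$ and $U$ independent. The censoring time $U$ has cdf $G$. The lifetime $T^*$ has cdf $pF$, and is infinite (the individual is cured) with probability $1-p$. This is the model of [7] when $F$ and $G$ are continuous.

### 2.2 Splitting without distributional assumptions

As usual, a censored time tied with an uncensored one is treated as the later of the two. For $t>0$ set
$$\Lambda_t^<=\{T<t\},\qquad \Lambda_t^==\{T=t,\ C=1\},\qquad \Lambda_t^>=\{T\ge t,\ C=0\}.$$
When $M_u(n)=t$, every observation lies in one of these sets. Let $N^=(n)$ and $N(n)$ count those in the second and third. When $M_u(n)=0$, put $N(n)=n$. If $\mu(\Lambda_t^=)=0$, then $\mu(\cdot\,|\Lambda^=_t)$ means the regular conditional law given $CT=t$.

**Theorem 2.1** [Splitting at $M_u(n)$ for an arbitrary law].

*(i) For $t>0$, $k\ge1$, $r\ge 0$ and $k+r\le n$, with $0^0=1$,*
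$$P\big(M_u(n)\in dt,\ N^=(n)=k,\ N(n)=r\big)=\frac{n!\;\mu(\Lambda_t^<)^{n-k-r}\mu(\Lambda_t^=)^{k-1}\mu(\Lambda_t^>)^{r}}{(n-k-r)!\,k!\,r!}\,J(dt).$$

*(ii) Given these values, the observations in $\Lambda_t^<$, $\Lambda_t^=$ and $\Lambda_t^>$, each group listed in order of index, are three independent iid samples. Their laws are $\mu$ conditioned on the respective sets. Given $M_u(n)=0$, the whole sample is iid with law $\mu(\cdot\,|C=0)$.*

For continuous $H$ we have $N^=(n)=1$ almost surely on $\{M_u(n)>0\}$, and Theorem 2.1 of [7] is the case of the independent model.

### 2.3 All splitting points: the main result

In the rest of Section 2, $H$ is continuous. This can always be arranged by breaking ties at random. Append an independent uniform mark $\zeta$, order observations lexicographically by $(T,1-C,\zeta)$, and replace $T$ by the probability that an independent observation comes earlier.

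Let $Y_1,\dots,Y_n$ be the observations in *decreasing* order of time. A *rule* is a measurable function $R=R(Y_1,\dots,Y_n)$ with values in $\{0,\dots,n\}$. If $R=r<n$, we call $Y_{r+1}$ the *pivot*. If $R=n$, there is no pivot. We say that $R$ *splits the sample* if the following two conditions hold.

* **(S1)** For $r<n$, given $R=r$ and $Y_{r+1}=y$, the vectors $(Y_1,\dots,Y_r)$ and $(Y_{r+2},\dots,Y_n)$ are independent. The first is an ordered iid sample from some law $\nu_{r,y}$. The second is an ordered iid sample from $\mu(\cdot\,|T<T(y))$.
* **(S2)** Given $R=n$, if this has positive probability, $(Y_1,\dots,Y_n)$ is an ordered iid sample from some law.

These are the properties established in [7] for $R=N(n)$, except that we allow the upper laws to be arbitrary.

For a measurable $W\subseteq E$ and a boundary $0\le a_1\le\dots\le a_n\le\infty$, define
$$R_{W,a}=\max\{r:\ Y_1,\dots,Y_r\in W,\ T(Y_r)>a_r\},\qquad \max\emptyset=0. \tag{2.1}$$
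The pivot of this rule is the first $Y_j$ that lies outside $W$ or has $T(Y_j)\le a_j$.

**Theorem 2.2** [Classification of splitting points]. *Let $n\ge2$. A rule $R$ splits the sample if and only if the event $\{R=0\}$ is almost surely determined by $Y_1$, and $R\vee1=R^*\vee1$ almost surely, where $R^*$ has one of the following forms.*

*(I) $R^*=R_{W,a}$.*

*(II) $R^*=R_{W,a}\vee R_{L,b}$, where $L=\{T\le s\}$ and $W\subseteq\{T>s\}$ for some $s$, and $a_{m+1}=\infty$, $b_{m+1}=0$ for some $2\le m\le n-1$.*

**Remarks.** (i) Taking $W=\{C=0\}$ and $a\equiv0$ gives $N(n)$. Taking $W=E$ and a boundary that jumps from $0$ to $\infty$ gives the classical splitting at an order statistic. Taking $W=E$ and $a_r=r$ gives the Hirsch index [2] of the times. For $R_{W,a}$ the upper law is $\mu(\cdot\,|W,\ T>a_r\vee T(y))$.

(ii) There are only two departures from (2.1). The freedom between $R=0$ and $R=1$ arises because a sample of size one is always iid. Form (II) applies one rule when $M(n)>s$ and another when $M(n)\le s$. The first gives $R^*\le m$ and the second gives $R^*>m$, so $R^*$ reveals which was used.

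(iii) Condition (S2) is empty if a pivot always exists, but otherwise it cannot be dropped. The first observation whose censoring indicator differs from that of $Y_1$ satisfies (S1), and is in general not on the list.

Rules that are invariant under changes of time scale, and ignore the marks $Z_i$, use only the order of the censored and uncensored observations. For these the list is very short.

**Corollary 2.1** [Rules based on the censoring pattern]. *Let $n\ge 2$ and $0<P(C=1|T)<1$ almost surely, and let $R$ be a function of $C(Y_1),\dots,C(Y_n)$. Then $R$ splits the sample if and only if $\{R=0\}$ is determined by $C(Y_1)$ and*
$$R\vee1=(N'\wedge k)\vee1$$
*for a constant $k\in\{1,\dots,n\}$. Here $N'$ is the number of observations above $M_u(n)$, or the number above $M_c(n)$, or the constant $n$.*

So, apart from the choice between $Y_1$ and $Y_2$, the pivot is $M_u(n)$, $M_c(n)$, an order statistic, or the larger of an order statistic and one of the first two.

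### 2.4 Conditioning on the pivot alone

Given $M_u(n)$ alone, and for continuous $H$, the other $n-1$ observations are iid. This property can also be characterised, now with no restriction on the conditional law. Let $I$ be the index of the pivot of a rule, with $I=0$ if there is none.

**Theorem 2.3** [Pivots that leave an iid remainder]. *For $n\ge3$ the following are equivalent.*

*(a) Given $I=i\ge1$ and $X_i$, the other $n-1$ observations are iid. Given $I=0$, all $n$ are iid.*

*(b) There is a measurable $v:E\to[0,1]$, with $v(X_1)$ having no atom in $(0,1]$, such that almost surely $I$ maximises $v(X_i)$ when the maximum is positive, and $I=0$ otherwise.*

**Remarks.** The largest uncensored observation corresponds to $v=C\cdot H(T)$. The theorem fails for $n=2$, where every rule that always has a pivot satisfies (a).

## 3. Asymptotic Results

We return to an arbitrary $\mu$ with $P(C=1)>0$. For random variables $A$ and $B$, let $\beta(A,B)$ be the total variation distance (the supremum over events) between their joint law and the product of its marginals. Put
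$$\beta_n=\beta\big(M_u(n),M(n)\big),\qquad \pi_n=P\big(M_u(n)>M_c(n)\big),\qquad \theta(t)=\frac{\overline J(t)}{\overline H(t)}=P(C=1|T>t),$$
the last for $t<\tau_H$.

**Theorem 3.1** [Asymptotic independence].

*(i) For every $\mu$ and $n\ge2$,*
$$\beta\big(M_u(n),M_c(n)\big)\le\frac1{2(n-1)}\qquad\text{and}\qquad \beta_n\le2\pi_n+\frac1n .$$

*(ii) The following are equivalent:*

* *(a) $\beta_n\to0$;*
* *(b) $\sup_{s,t}|P(M_u(n)\le s,\,M(n)\le t)-J^n(s)H^n(t)|\to0$;*
* *(c) $H$ has an atom at $\tau_H$, or $\theta(t)\to0$ as $t\uparrow\tau_H$.*

*(iii) In the independent model these statements hold whenever $P(T^*\ge\tau_G)>0$. In particular they hold for all $F$ and $G$ if $p<1$.*

*(iv) If $H$ is continuous, $n\ge3$ and $1/n\le P(C=1)\le1-1/n$, then*
$$\frac1{28}\Big(\pi_n+\frac1n\Big)\le\beta_n\le2\Big(\pi_n+\frac1n\Big).$$

For continuous $H$ we put the two maxima on the probability scale:
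$$\xi_n=n\overline J(M_u(n)),\qquad \eta_n=n\overline H(M(n)).$$
Each converges in distribution to a unit exponential variable. Also let
$$q(x)=\inf\{t\ge0:\overline J(t)\le x\},\qquad \varphi(x)=\overline K(q(x)).$$

**Theorem 3.2** [All limit laws]. *Let $H$ be continuous.*

*(i) The following are equivalent:*

* *(a) $\theta(t)$ has a limit $\theta$ as $t\uparrow\tau_H$;*
* *(b) $\pi_n$ converges;*
* *(c) $(\xi_n,\eta_n)$ converges in distribution;*
* *(d) $N(n)$ converges in distribution on $\{0,1,\dots,\infty\}$.*

*In that case $\pi_n\to\theta$, $P(N(n)=r)\to\theta(1-\theta)^r$ for $r=0,1,\dots$, and for $x,y>0$,*
$$P(\xi_n>x,\ \eta_n>y)\to\exp\{-\max(x,\theta y)-(1-\theta)y\}. \tag{3.1}$$

*(ii) Suppose $\theta=0$. There are constants $d_n>0$ for which $N(n)/d_n$ has a finite nondegenerate limit in distribution if and only if $\varphi$ is regularly varying at $0$ with an index $\rho>0$. Then $\rho\le1$, and $N(n)/(n\varphi(1/n))$ converges in distribution to $\xi^\rho$, where $\xi$ is unit exponential.*

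**Remarks.** (i) The limit (3.1) is a Marshall–Olkin distribution [12]. Every $\theta$ occurs: for example, $p=1$ and $\overline G=\overline F^{\,\kappa}$ give $\theta=1/(1+\kappa)$. If $J$ and $H$ lie in extreme value domains of attraction, a monotone change of each coordinate turns (3.1) into the joint limit of the linearly normed maxima. The setting of [6] is an instance.

(ii) Cases 1 and 3 of [7, Theorem 3.1] have $\theta=0$, and their independence conclusion now holds in total variation with no tail condition. Case 2 has $\theta=1$, so the two maxima coincide in the limit. The limit displayed for that case in the arXiv version of [7] should be read with $u\wedge v$ in place of $u$.

(iii) The behaviour of $\pi_n$ in the independent model was studied by Maller and Zhou [10], who characterised $\pi_n\to1$. We claim no priority for the equivalence of (a) and (b) in Theorem 3.2.

(iv) In Case 1 of [7] we have $\pi_n\le H^n(\tau_F)$ with $H(\tau_F)<1$, so $\beta_n$ is of exact order $1/n$. In Case 3, $\overline K(\tau_G-z)$ and $\overline J(\tau_G-z)$ are regularly varying with indices $\gamma$ and $1+\gamma$, so $\rho=\gamma/(1+\gamma)$.

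## 4. Discussion: Follow-up Statistics and an Open Problem

Two practical consequences follow. First, consider any statistic built from $M_u(n)$ and $M(n)$, such as their difference or ratio. By Theorem 3.1(i), its distribution can be computed with error at most $1/n$ by treating $M_u(n)$ and $M_c(n)$ as independent with cdfs $J^n$ and $K^n$. This holds whatever the censoring mechanism.

Second, Theorem 2.2 shows which variants of the follow-up statistics keep the exact structure used in [7, 8]. One may cap the number of observations in the flat stretch, or stop at a monotone boundary. Under the conditions of Corollary 2.1 and for $n\ge3$, one may not replace $M_u(n)$ by the second largest uncensored time.

We have not classified the rules obtained when, in (S1), the *lower* law is also allowed to be arbitrary and to depend on the rank. That class is strictly larger than those of Theorems 2.2 and 2.3 together. To see this, fix $s$ with $0<H(s)<1$ and let $j$ be the number of times above $s$. For each $1\le j\le n-1$, decide in advance whether the pivot is $Y_j$ or $Y_{j+1}$. Take $Y_1$ if $j=0$ and $Y_n$ if $j=n$. Given the pivot and its rank, the two sides are independent iid samples. If both kinds of choice are used, the lower law is not always a truncation at the pivot, and the number of observations above the pivot is not conditionally binomial. Neither theorem then covers the rule.

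## 5. Proofs for Section 2

### 5.1 Proof of Theorem 2.1

Partition $\{1,\dots,n\}$ into sets $I^<,I^=,I^>$ of sizes $n-k-r$, $k$ and $r$, and let $i=\min I^=$. The event that $M_u(n)>0$ and the three groups have these index sets is
$$\{C_i=1\}\cap\bigcap_{*\in\{<,=,>\}}\ \bigcap_{j\in I^*\setminus\{i\}}\{X_j\in\Lambda^*_{T_i}\},$$
and on it $M_u(n)=T_i$.

Given $C_i=1$ and $T_i=t$, the observations are independent and $X_i$ has law $\mu(\cdot\,|\Lambda_t^=)$. The event then imposes a separate condition on each other $X_j$. Conditioning on it preserves independence and restricts each $X_j$ to its set. The resulting law of the three groups is the same for all partitions with the given sizes, which proves (ii) for $t>0$.

Each partition has weight $\mu(\Lambda_t^<)^{n-k-r}\mu(\Lambda_t^=)^{k-1}\mu(\Lambda_t^>)^rJ(dt)$, and counting the partitions gives (i). Finally, $\{M_u(n)=0\}=\bigcap_j\{C_j=0\}$. $\square$

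### 5.2 Two lemmas

For the rest of Section 5 we replace $T$ by $H(T)$. Thus $T$ is uniform on $(0,1)$, and a boundary value $1$ plays the role of $\infty$. Write $E_t=\{T>t\}$. Relations between subsets of $E^r$ are understood up to $\mu^{\otimes r}$-null sets. The law of $(Y_1,\dots,Y_r)$ is equivalent to $\mu^{\otimes r}$ restricted to decreasing $r$-tuples.

**Lemma 5.1.** *A rule $R$ splits the sample if and only if the following three conditions hold.*

1. *The event $\{R=0\}$ is a.s. determined by $Y_1$.*
2. *For $1\le r<n$ and a.e. $y$ there is a set $B_{r,y}\subseteq E_{T(y)}$ such that, given $Y_{r+1}=y$, a.s. $\{R=r\}=\{Y_1,\dots,Y_r\in B_{r,y}\}$.*
3. *There is a set $B_n$ such that a.s. $\{R=n\}=\{Y_1,\dots,Y_n\in B_n\}$.*

*Proof.* Fix $r<n$ and condition on $Y_{r+1}=y$, with $T(y)=t$. Put the upper and lower observations each in random order. Their joint law is
$$\mu_+^{\otimes r}\otimes\mu_-^{\otimes(n-r-1)},\qquad \mu_+=\mu(\cdot\,|T>t),\quad\mu_-=\mu(\cdot\,|T<t).$$
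Let $w=P(R=r|Y_{r+1}=y)$. If $w=0$, take $B_{r,y}=\emptyset$. Otherwise, conditioning further on $R=r$ multiplies this law by the density $\mathbf 1\{R=r\}/w$.

Under (S1) the result is $\nu_{r,y}^{\otimes r}\otimes\mu_-^{\otimes(n-r-1)}$. For $r\ge1$, therefore, $\nu_{r,y}$ has a density $g$ with respect to $\mu_+$, and
$$\mathbf 1\{R=r\}=w\prod_{i\le r}g(Y_i)\quad\text{a.s.}$$
This gives condition 2 with $B_{r,y}=\{g>0\}\cap E_t$. For $r=0$ the product is empty, so $w=1$, which gives condition 1. The same density argument applied to (S2) gives condition 3.

Conversely, under conditions 1–3, conditioning on $R=r$ simply restricts each upper observation to $B_{r,y}$, or to $B_n$ when $r=n$. $\square$

By a *family* we mean a finite, possibly empty, collection $\mathcal A$ of disjoint non-null subsets of $E$. It *generates* the set $\bigcup_{A\in\mathcal A}A^r\subseteq E^r$.

**Lemma 5.2.** *Let $r\ge2$. If $D$ is non-null and $D^r\subseteq\bigcup_{A\in\mathcal A}A^r$, then $D$ is contained in one member of $\mathcal A$. Consequently a subset of $E^r$ is generated by at most one family.*

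*Proof.* The members of $\mathcal A$ cover $D$. If two of them, $A$ and $A'$, met $D$ in non-null sets, then $(D\cap A)\times(D\cap A')\times D^{r-2}$ would be a non-null part of $D^r$ outside the union. This proves the first assertion. If two families generate the same set, each member of either lies in a member of the other. By disjointness the families agree. $\square$

### 5.3 Proof of Theorem 2.2

**Sufficiency.** Put $W_r=W\cap E_{a_r}$. These sets decrease with $r$, and $\{R_{W,a}\ge r\}=\{Y_1,\dots,Y_r\in W_r\}$. If $Y_1,\dots,Y_r\in W_r$ and $Y_{r+1}\in W_{r+1}$, then all of $Y_1,\dots,Y_{r+1}$ lie in $W_{r+1}$, because their times decrease. Hence, for $1\le r<n$,
$$\{R_{W,a}=r\}=\{Y_1,\dots,Y_r\in W_r\}\cap\{Y_{r+1}\notin W_{r+1}\}.$$
So $R_{W,a}$ satisfies conditions 2 and 3 of Lemma 5.1.

In form (II), $R_{W,a}\le m$ always, and $R_{W,a}=0$ if $Y_1\in L$. Also $R_{L,b}\ge m+1$ if $Y_1\in L$, and $R_{L,b}=0$ otherwise. Therefore $\{R^*=r\}$ equals $\{R_{W,a}=r\}$ for $1\le r\le m$, and equals $\{R_{L,b}=r\}$ for $r>m$. So $R^*$ satisfies conditions 2 and 3 in both forms.

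Now $\{R=r\}=\{R^*=r\}$ for $r\ge2$, and condition 1 is assumed. The event $\{R=1\}=\{R^*\le1\}\setminus\{R=0\}$ is determined by $(Y_1,Y_2)$, so its sections give condition 2 for $r=1$. Thus $R$ splits the sample.

**Necessity.** Suppose $R$ splits the sample. By Lemma 5.1, $\{R=j\}$ is a.s. determined by $Y_1,\dots,Y_{j+1}$ for each $j<n$. Hence there are symmetric measurable sets $S_r\subseteq E^r$ with
$$\{R\ge r\}=\{(Y_1,\dots,Y_r)\in S_r\}\quad\text{a.s.}$$
We show by downward induction on $r=n,\dots,2$ that $S_r$ is generated by a family $\mathcal A_r$ with at most two members, and that for $r<n$ the following hold.

* **(A)** Each $D\in\mathcal A_{r+1}$ equals $A\cap E_c$ for some $A\in\mathcal A_r$, where $c$ is the essential infimum of $T$ on $D$.
* **(B)** If $\mathcal A_r$ has two members, then one of them has the form $\{T\le s\}$ and also belongs to $\mathcal A_{r+1}$.

The induction starts with $S_n=B_n^n$, so $\mathcal A_n$ has at most one member. Let $2\le r<n$, and assume the claims at level $r+1$.

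*Step 1: existence of $\mathcal A_r$.* Let $D(y)$ be the member of $\mathcal A_{r+1}$ containing $y$, or $\emptyset$ if there is none. For a.e. $y$, the section of $S_{r+1}$ at $y$ is $D(y)^r$. The event $\{R\ge r\}$ is the disjoint union of $\{R\ge r+1\}$ and $\{R=r\}$. So for a.e. $y$, with $t=T(y)$,
$$S_r\cap E_t^{\,r}=(D(y)\cap E_t)^r\ \sqcup\ B_{r,y}^{\,r}. \tag{5.1}$$
Since the union is disjoint, so are the sets $D(y)\cap E_t$ and $B_{r,y}$. Thus $S_r\cap E_t^{\,r}$ is generated by a family with at most two members.

Choose points $y_k$ satisfying (5.1), with $t_k=T(y_k)\downarrow0$. By Lemma 5.2, the family at $t_k$ consists of the non-null traces on $E_{t_k}$ of the members of the family at $t_{k+1}$. The number of members is therefore eventually constant, and the members increase with $k$. Their limits form a family $\mathcal A_r$, with at most two members, that generates $S_r$.

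Applying Lemma 5.2 to (5.1) once more, we find that for a.e. $y$, with $t=T(y)$,
$$\{A\cap E_t:A\in\mathcal A_r\}\ \text{ and }\ \{D(y)\cap E_t,\ B_{r,y}\}\ \text{ have the same non-null members.} \tag{5.2}$$

*Step 2: proof of (A).* Let $D\in\mathcal A_{r+1}$. Since $T$ has a continuous law, $D\cap E_{T(y)}$ is non-null for a.e. $y\in D$. Choose such points $y_k$, satisfying (5.2), with $t_k=T(y_k)\downarrow c$. Then $D\cap E_{t_k}=A_k\cap E_{t_k}$ for some $A_k\in\mathcal A_r$. The sets on the left increase, and the members of $\mathcal A_r$ are disjoint, so $A_k$ does not depend on $k$. Letting $k\to\infty$ gives (A).

*Step 3: proof of (B).* Let $\mathcal A_r=\{A,A'\}$. Label the members so that $s$, the essential supremum of $T$ on $A$, is at most the essential supremum on $A'$. If $T(y)<s$, both members have non-null traces on $E_{T(y)}$. By (5.2), $D(y)\ne\emptyset$ for a.e. such $y$. Thus $\mathcal A_{r+1}$ covers $\{T\le s\}$, and in particular it is not empty.

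Suppose $\mathcal A_{r+1}=\{D\}$. Then $D\supseteq\{T\le s\}\supseteq A$, and $D\in\mathcal A_r$ by (A) with $c=0$. As $A'$ is disjoint from $A$, this forces $D=A=\{T\le s\}$.

Suppose instead that $\mathcal A_{r+1}$ has two members. Then $r+1<n$, and by the induction hypothesis one of them has the form $\{T\le s'\}$. It belongs to $\mathcal A_r$ by (A) with $c=0$. So (B) holds in both cases, and the induction is complete.

*Step 4: identification of the rule.* Two non-null sets $A\cap E_c$ and $A\cap E_{c'}$ cannot be disjoint. By (A), distinct members of $\mathcal A_{r+1}$ therefore come from distinct members of $\mathcal A_r$. So the size of $\mathcal A_r$ is nonincreasing in $r$.

Suppose no $\mathcal A_r$ has two members. Let $W$ be the member of $\mathcal A_2$, or $\emptyset$ if there is none. By (A), $S_r=(W\cap E_{a_r})^r$ for $r\ge2$, with a nondecreasing boundary that starts with $a_1=a_2=0$. We take $a_r=1$ for $r>2$ when $\mathcal A_r$ is empty. Thus $\{R\ge r\}=\{R_{W,a}\ge r\}$ for all $r\ge2$, which is form (I).

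Otherwise, let $m$ be the largest $r$ for which $\mathcal A_r$ has two members, so that $2\le m\le n-1$. A family contains at most one set of the form $\{T\le s\}$. By (B), a single such set $L$ therefore belongs to all of $\mathcal A_2,\dots,\mathcal A_{m+1}$, and $\mathcal A_{m+1}=\{L\}$. Let $W$ be the other member of $\mathcal A_2$, so that $W\subseteq E_s$. By (A),
$$S_r=L^r\cup(W\cap E_{a_r})^r\quad(2\le r\le m),\qquad S_r=(L\cap E_{b_r})^r\quad(m<r\le n),$$
with nondecreasing $a_r$ and $b_r$, and $b_{m+1}=0$. Put $a_1=0$, $a_r=1$ for $r>m$, and $b_r=0$ for $r\le m$. Then $\{R\ge r\}=\{R_{W,a}\vee R_{L,b}\ge r\}$ for all $r\ge2$, which is form (II).

The condition on $\{R=0\}$ is part of Lemma 5.1. $\square$

### 5.4 Proof of Corollary 2.1

The listed rules satisfy Theorem 2.2, with form (I). Conversely, suppose $R$ splits the sample. Given $Y_1,\dots,Y_r$, every continuation of the censoring pattern has positive probability. So $\{R=0\}$ depends only on the first indicator, and $\{R\ge r\}$ only on the first $r$ indicators.

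Let $r\ge 2$, and suppose $A\in\mathcal A_r$ meets $\{C=c\}$ in a non-null set. Then the constant pattern $(c,\dots,c)$ gives $R\ge r$, so $\{C=c\}^r\subseteq S_r$. By Lemma 5.2, $\{C=c\}\subseteq A$.

Hence every member of every $\mathcal A_r$ is $\{C=0\}$, $\{C=1\}$ or $E$. None of these has the form $\{T\le s\}$ with $s<1$, so by (B) no family has two members. The essential infimum of $T$ on each of them is $0$. By (A), the member of $\mathcal A_r$ stays the same until the family becomes empty. This is the assertion. $\square$

### 5.5 Proof of Theorem 2.3

Under (b), given $I=i$ and $X_i=x$, the other observations are iid with law $\mu(\cdot\,|v<v(x))$. Given $I=0$, all are iid with law $\mu(\cdot\,|v=0)$. So (a) holds.

Assume (a). Write $x\to y$ if $P(I=1|X_1=x,X_2=y)>0$. This relation is jointly measurable. The density argument of Lemma 5.1, and symmetry, give a set $W$ such that almost surely
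$$\{I=i\}=\{X_i\to X_j\text{ for all }j\ne i\},\qquad\{I=0\}=\{X_1,\dots,X_n\in W\}.$$
Call $X_i$ a *winner* on the first event. Almost surely, exactly one of these $n+1$ events occurs.

We use the standard blow-up argument of extremal graph theory. Let $A\subseteq E^k$ be non-null, and draw $k$ independent groups of $n$ iid observations. By $k$ applications of Jensen's inequality, with probability at least $\mu^{\otimes k}(A)^{n^k}>0$ every tuple formed by taking one observation from each group, in order, lies in $A$. Almost surely, every $n$ of the $kn$ observations also satisfy the alternative above. In Steps 1–4 we suppose that a configuration has positive measure and call the resulting groups $(x_j)$, $(y_j)$ and $(z_j)$.

*Step 1: almost no pair has both $x\to y$ and $y\to x$.* If the sample $(y_1,\dots,y_n)$ had a winner, say $y_1$, then $(x_1,y_1,\dots,y_{n-1})$ would have two winners. So all $y_j$ lie in $W$, and likewise all $x_j$. But then $(x_1,y_1,\dots,y_{n-1})$ lies in $W^n$ and has a winner, a contradiction.

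*Step 2: almost every pair with $x\notin W$ has $x\to y$ or $y\to x$.* Otherwise $(x_1,y_1,\dots,y_{n-1})$ has no winner and is not in $W^n$.

*Step 3: almost no pair has $x\in W$ and $x\to y$.* If $y\in W$, then $(x_1,y_1,\dots,y_{n-1})$ lies in $W^n$ and has a winner, which is impossible. If $y\notin W$, consider $(x_1,x_2,y_1,\dots,y_{n-2})$. It is not in $W^n$, since $n\ge3$. It has no winner, by the case just treated and Step 1.

*Step 4: almost no triple has $x\to y\to z\to x$.* By Step 3, all three points lie outside $W$. By Step 1, a sample that contains members of all three groups has no winner, a contradiction.

*Step 5: the score.* Put $V(x)=\{y:x\to y\}$ and $v(x)=\mu(V(x))$. By Step 3, $v=0$ a.e. on $W$. By Steps 2–4, $x\to y\to z$ implies $x\to z$ a.e. Hence $V(y)\subseteq V(x)$ for a.e. pair with $x\to y$.

Suppose that $D=\{x\notin W:v(x)=c\}$ is non-null for some $c$. For a.e. pair in $D$, the sets $V(x)$ and $V(y)$ are nested and have the same measure. By Fubini's theorem, there is a set $V_0$ with $V(x)=V_0$ for a.e. $x\in D$. Then a.e. pair in $D\cap V_0$ has both arrows, and a.e. pair in $D\setminus V_0$ has neither. One of these two sets is non-null, contradicting Step 1 or Step 2.

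So $v$ takes no value with positive probability outside $W$. In particular, $v>0$ a.e. there. For a.e. pair not in $W^2$ there is exactly one arrow, and it points from the larger value of $v$ to the smaller. This is (b). $\square$

## 6. Proofs for Section 3

### 6.1 Proof of Theorem 3.1

Applying measurable maps to $A$ and $B$ separately cannot increase $\beta(A,B)$. Also, by the triangle inequality,
$$|\beta(A,B)-\beta(A,B')|\le2P(B\ne B'). \tag{6.1}$$

**Part (i).** Let $q_c(x)=\inf\{t\ge0:\overline K(t)\le x\}$, and let $\zeta$ be uniform on $(0,1)$. The variable $q(\zeta)$ is positive exactly when $\zeta<P(C=1)$, and $q_c(1-\zeta)$ is positive exactly when $\zeta>P(C=1)$. Hence $(q(\zeta),q_c(1-\zeta))$ has the law of $(CT,(1-C)T)$. With $\zeta_i$ iid uniform, we may therefore take
$$M_u(n)=q(A),\qquad M_c(n)=q_c(B),\qquad A=\min_i\zeta_i,\quad B=1-\max_i\zeta_i .$$

The pair $(A,B)$ has density $n(n-1)(1-a-b)^{n-2}$ on $\{a,b>0,\ a+b<1\}$, and each marginal has density $n(1-a)^{n-1}$. We have
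$$E\log(1-A)=-\frac1n,\qquad E\log(1-A-B)=-\frac1{n-1}-\frac1n .$$
So the relative entropy of the joint law with respect to the product is
$$\log\frac{n-1}{n}-(n-2)\Big(\frac1{n-1}+\frac1n\Big)+\frac{2(n-1)}n=\frac1{n-1}-\log\Big(1+\frac1{n-1}\Big)\le\frac1{2(n-1)^2}.$$
Pinsker's inequality gives $\beta(A,B)\le1/(2(n-1))\le1/n$, and the first bound follows. The second follows from (6.1), since $P(M(n)\ne M_c(n))=\pi_n$.

**Part (ii).** Clearly (a) implies (b).

Suppose (c) fails. Then there are $\varepsilon>0$ and $t_k\uparrow\tau_H$ with $\overline H(t_k)\to0$ and $\theta(t_k)\ge\varepsilon$. Take $n=\lceil1/\overline H(t_k)\rceil$ and $s=t=t_k$. The difference in (b) is then $H^n(t_k)(1-J^n(t_k))$. Its lower limit is at least $e^{-1}(1-e^{-\varepsilon})$, so (b) fails.

Now assume (c). If $H$ has an atom at $\tau_H$, then (6.1) gives $\beta_n\le2P(M(n)\ne\tau_H)\to0$. Otherwise fix $\lambda>0$, and for $n>\lambda$ let $t_n=\inf\{t:\overline H(t)\le\lambda/n\}$. Then $t_n<\tau_H$, $t_n\to\tau_H$, and $\overline H(t_n)\le\lambda/n\le P(T\ge t_n)$. Consequently
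$$P(M(n)<t_n)\le e^{-\lambda},\qquad P(M_u(n)>t_n)\le n\overline J(t_n)\le\lambda\theta(t_n).$$
Outside these two events, $M(n)=M_c(n)\vee t_n$. By (6.1) and Part (i),
$$\beta_n\le\frac1n+2e^{-\lambda}+2\lambda\theta(t_n).$$
Letting $n\to\infty$ and then $\lambda\to\infty$ gives (a).

**Part (iii).** The assumption gives $\tau_H=\tau_G$. If $G$ has an atom at $\tau_G$, then so does $H$. Otherwise $U<\tau_G$ almost surely, and for $t<\tau_G$,
$$\overline J(t)\le P(t<T^*<\tau_G)\,\overline G(t),\qquad\overline H(t)\ge P(T^*\ge\tau_G)\,\overline G(t).$$
Hence $\theta(t)\to0$. In both cases (c) holds.

**Part (iv).** The upper bound is in Part (i). Since $M(n)$ has a continuous law, the diagonal is null for the product of the marginals. Its probability under the joint law is $\pi_n$, so $\beta_n\ge\pi_n$.

Next choose $s,t\ge0$ with $\overline J(s)=\overline K(t)=1/n$. The event $\{M_u(n)\le s,\ M_c(n)\le t\}$ gives
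$$\beta\big(M_u(n),M_c(n)\big)\ge\Big(1-\frac1n\Big)^{2n}-\Big(1-\frac2n\Big)^n\ge\frac1n\Big(1-\frac2n\Big)^{n-1}\ge\frac1{9n}.$$
The middle step is the mean value theorem. The last holds because $(1-2/n)^{n-1}$ increases for $n\ge3$. By (6.1),
$$\beta_n\ge\frac1{9n}-2\pi_n\ge\frac1{9n}-2\beta_n .$$
Thus $27\beta_n\ge1/n$, and adding $\beta_n\ge\pi_n$ finishes the proof. $\square$

### 6.2 Proof of Theorem 3.2

**Part (i).** Let $\psi(x)=P(C=1,\ \overline H(T)\le x)$. Then $\psi$ is nondecreasing, $\psi(x)\le x$, and $\psi(\overline H(t))=\overline J(t)$. Since $H$ is continuous, (a) says that $\psi(x)/x\to\theta$ as $x\downarrow0$.

*(a) $\Leftrightarrow$ (b).* With $\Psi(y)=\psi(1-e^{-y})$,
$$\pi_n=n\int_0^1(1-x)^{n-1}\,d\psi(x)=n\widehat\Psi(n-1),\qquad\widehat\Psi(s)=\int_0^\infty e^{-sy}\,d\Psi(y).$$
Karamata's Tauberian theorem [1, Theorem 1.7.1′] states, for nondecreasing $\Psi$ with $\Psi(0)=0$ and a constant $\theta\ge0$, that $\Psi(y)/y\to\theta$ as $y\downarrow0$ if and only if $s\widehat\Psi(s)\to\theta$ as $s\to\infty$. As $\widehat\Psi$ is monotone, it suffices to let $s$ run through the integers. This proves the equivalence and shows that $\pi_n\to\theta$.

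*(a) $\Leftrightarrow$ (c).* Fix $x,y>0$ and take $n$ large. The event $\{\xi_n>x,\ \eta_n>y\}$ says that no observation falls in
$$\{C=1,\ \overline J(T)\le x/n\}\cup\{\overline H(T)\le y/n\}.$$
These sets have probabilities $x/n$ and $y/n$. The uncensored part of the second has probability $\psi(y/n)$, and it either contains the first or is contained in it. Therefore
$$P(\xi_n>x,\ \eta_n>y)=\Big(1-\frac{y+(x-n\psi(y/n))^+}{n}\Big)^n. \tag{6.2}$$
Under (a) this converges to the limit in (3.1).

Under (c) the limit law has continuous marginals, so (6.2) converges at $(x,y)=(2,1)$. Since $n\psi(1/n)\le1$, it follows that $n\psi(1/n)$ converges. Monotonicity of $\psi$ then gives (a).

*(d) $\Rightarrow$ (b).* This holds because $P(N(n)=0)=\pi_n$.

*(a) $\Rightarrow$ (d).* Almost surely $M_u(n)=q(\xi_n/n)$. The variable $\xi_n$ has density $(1-x/n)^{n-1}$ on $(0,nP(C=1))$. By Scheffé's lemma it converges in total variation to a unit exponential $\xi$. By Theorem 2.1(i), given $\xi_n=x$ in this range,
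$$N(n)\ \text{ is binomial with parameters }\ n-1\ \text{ and }\ \frac{\varphi(x/n)}{1-x/n}. \tag{6.3}$$

For small $x>0$ we have $\theta(q(x))=x/(x+\varphi(x))$. If $\tau_J=\tau_H$, then $q(x)\uparrow\tau_H$ as $x\downarrow0$, so $\varphi(x)/x\to(1-\theta)/\theta\in[0,\infty]$. If $\tau_J<\tau_H$, then $\theta=0$ and $\varphi(x)\ge\overline K(\tau_J)>0$, so the same limit holds.

When $\theta>0$, (6.3) shows that $N(n)$ converges to a Poisson variable with random mean $\xi(1-\theta)/\theta$. Its probabilities are $\theta(1-\theta)^r$.

When $\theta=0$, we have $n\varphi(\xi_n/n)\to\infty$ in probability. Chebyshev's inequality applied to (6.3) gives
$$\frac{N(n)}{n\varphi(\xi_n/n)}\to1\quad\text{in probability}. \tag{6.4}$$
In particular $N(n)\to\infty$ in probability. This completes Part (i).

**Part (ii).** Put $g_n(x)=n\varphi(x/n)/d_n$, a nondecreasing function of $x$. By (6.4) and the convergence of $\xi_n$ in total variation, $N(n)/d_n$ converges in distribution if and only if $g_n(\xi)$ does, and the limits agree. If $\varphi$ is regularly varying with index $\rho$ and $d_n=n\varphi(1/n)$, then $g_n(x)\to x^\rho$. This proves sufficiency.

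Conversely, suppose $g_n(\xi)$ has a finite nondegenerate limit. Convergence in distribution is equivalent to convergence of the quantile functions at continuity points of the limit. So $g_n\to g$ at the continuity points of a finite, nondecreasing, nonconstant function $g\ge0$ on $(0,\infty)$.

Choose a continuity point $x_0$ with $g(x_0)>0$. For $y\downarrow0$ put $n=\lfloor x_0/y\rfloor$, so that $ny\to x_0$. By monotonicity, for all but countably many $\lambda>0$,
$$\frac{\varphi(\lambda y)}{\varphi(y)}=\frac{g_n(\lambda ny)}{g_n(ny)}\to\frac{g(\lambda x_0)}{g(x_0)}.$$
The limit is finite, and it is positive for $\lambda\ge1$.

The characterisation theorem [1, Theorem 1.4.1] states that a positive measurable function is regularly varying if such ratios have finite positive limits for a set of $\lambda$ of positive measure. Hence $\varphi$ is regularly varying with some index $\rho$, and the limit above is $\lambda^\rho$. Since $g$ is nondecreasing and nonconstant, $\rho>0$. Since $\varphi(x)/x\to\infty$ as $x\downarrow 0$, we have $\rho\le1$. $\square$
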